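\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ev}{\mathsf{Even}}
\newcommand{\Od}{\mathsf{Odd}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ph}{\varphi}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\oH}{\overline H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Independent sets in a percolated hypercube]{Independent sets in a percolated hypercube\\ down to constant average degree}
\author{Claude}
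\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_{d,p}$ be obtained from the $d$-dimensional hypercube by keeping each edge with probability $p$. Basu Roy Chowdhury, Ganguly and Winstein approximated the number of independent sets of $Q_{d,p}$ by a sum of two exponentials, and proved a joint central limit theorem for the exponents, for fixed $p$ above a threshold close to $0.465$. We prove such an approximation for all $p\ge c_0/d$, where $c_0$ is an absolute constant. This range is optimal up to the value of $c_0$. The exponents are explicit sums of local terms. They converge to independent Gaussians when $dp(1-p)\to\infty$, and to correlated Gaussians when $pd$ is bounded. For each fixed $p$ we give a formula involving only clusters of bounded size, and we show that the earlier formula holds exactly when $p>(5-\sqrt{13})/3$. The proof rests on a container lemma obtained by minimizing a penalized description length, together with a symmetry acting on the disorder.
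\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hypercube $Q_d$ has vertex set $V=\{0,1\}^d$ and is bipartite, with sides $\Ev$ and $\Od$ of size $n=2^{d-1}$. Let $G=Q_{d,p}$ be the random subgraph which keeps each edge independently with probability $p$, and let $i(G)$ be its number of independent sets.

When $p$ is large, a typical independent set fills about half of one side and has a few scattered \emph{defects} on the other. Lowering $p$ makes the defects more numerous and lets them gather into clusters. We show that the choice of a side survives, and leads to an asymptotically exact count, until the average degree $pd$ drops to a constant.

\subsection{Background}
Korshunov and Sapozhenko \cite{KoSa} proved that $i(Q_d)\sim2\sqrt e\,2^n$. Jenssen and Perkins \cite{JP} obtained further terms by combining Sapozhenko's containers \cite{Sap} with the cluster expansion. Kronenberg and Spinka \cite{KS} introduced the percolated problem and expanded the moments of $i(G)$ for $p\ge Cd^{-1/3}\log d$. After a refinement of the container lemma by Jenssen, Malekshahian and Park \cite{JMP}, the expansion of $\E\,i(G)$ was extended to $p\ge Cd^{-1/2}\log^{3/2}d$ by Geisler, Kang, Sarantis and Wdowinski \cite{GKSW}. In the absence of disorder, Hadas and Peled \cite{HP} proved long-range order for the hard-core model on $Q_d$ at fugacities above $C(\log d)/d$.

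For $p<2/3$ the moments do not give the typical value of $i(G)$ up to a factor $1+o(1)$. That value was found by Basu Roy Chowdhury, Ganguly and Winstein, first for fixed $p\ge2/3$ \cite{BGW1} and then for fixed $p>\frac12-\gamma$, a threshold which they evaluate numerically as about $0.465$ \cite{BGW2}. To state their result, write $\Gamma(S)$ for the neighborhood in $G$ of a set $S$, and put $\ph_S=2^{-|\Gamma(S)|}$. For a side $H$ let
\begin{equation}\label{eq:old}
\widehat\Psi^H=\sum_{v\in H}\log(1+\ph_v)+\sum_{\{u,v\}}\bigl(\ph_{\{u,v\}}-\ph_u\ph_v\bigr),
\end{equation}
where the second sum is over \emph{dimers}, the pairs in $H$ at distance two in $Q_d$. Theorem 1.1 of \cite{BGW2} says that $2^{-n}i(G)$ is asymptotic in probability to $\exp(\widehat\Psi^\Ev)+\exp(\widehat\Psi^\Od)$, and that the two exponents have independent Gaussian limits. Smaller $p$ is left open there, and the threshold is expected to be optimal for \eqref{eq:old}.

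\subsection{Results}
For a subset $U$ of one side define
\[
Z_U=\sum_{S\subseteq U}\ph_S .
\]
Counting the extensions of each $S$ to the other side gives $i(G)=2^nZ_H$ for either side $H$. Order $V$ lexicographically and let $r=\lceil12/p\rceil$. For $v\in H$, let $B_v$ be the set of vertices of $H$ which precede $v$ and lie within distance $2r$ of $v$ in $Q_d$. Set
\begin{equation}\label{eq:psi}
\Psi^H=\sum_{v\in H}\log\frac{Z_{B_v\cup\{v\}}}{Z_{B_v}},\qquad
\mu=\E\Psi^H,\qquad \sigma^2=\frac12\Bigl(2-\frac32p\Bigr)^d .
\end{equation}
Flipping the last coordinate shows that $\Psi^\Ev$ and $\Psi^\Od$ have the same law. We write ``whp'' for ``with probability tending to one as $d\to\infty$''.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that the following holds for every sequence $p=p(d)\in[c_0/d,1]$.
\begin{enumerate}
\item[(a)] Whp,
\[
\frac{i(G)}{2^{2^{d-1}}}=(1+\varepsilon)\bigl(e^{\Psi^\Ev}+e^{\Psi^\Od}\bigr)\qquad\text{with }|\varepsilon|\le2^{-d}.
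\]
\item[(b)] If $dp(1-p)\to\infty$, then $\mu=(\frac12+o(1))(2-p)^d$ and
\[
\Bigl(\frac{\Psi^\Ev-\mu}\sigma,\frac{\Psi^\Od-\mu}\sigma\Bigr)\Longrightarrow\mathcal N(0,1)\otimes\mathcal N(0,1).
\]
\item[(c)] If $pd$ is bounded, then $\Var\Psi^H$ is of order $2^d$ and the correlation of $\Psi^\Ev$ and $\Psi^\Od$ is bounded below by a positive constant. Along any subsequence on which this correlation converges, the standardized pair converges to a Gaussian pair with the limiting correlation.
\end{enumerate}
\end{theorem}

For example, if $pd\to\infty$ and $p\le2/3-\delta$ for a fixed $\delta>0$, then
\[
\frac{\log i(G)-2^{d-1}\log2-\mu}{\sigma}\Longrightarrow\max\{W,W'\}
\]
for independent standard Gaussians $W,W'$.

Part (c) shows that $pd\to\infty$ is necessary for the independence in (b). The order $1/d$ in (a) cannot be improved either. For $pd\le24$ both exponentials equal $2^{-n}i(G)$, so (a) is off by a factor of two. Moreover, for $pd\le1-\delta$ a branching process comparison shows that whp every component of $G$ has $O(d)$ vertices, so there is no global choice of side.

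For fixed $p$ the exponents have a simpler form. Call $U\subseteq H$ \emph{$2$-linked} if it is connected under the relation of being at distance two in $Q_d$, and put
\[
\psi(U)=\sum_{T\subseteq U}(-1)^{|U\setminus T|}\log Z_T,\qquad
\Psi_k^H=\sum_{\substack{U\subseteq H\ 2\text{-linked}\\1\le|U|\le k}}\psi(U).
\]

\begin{theorem}\label{thm:finite}
Fix $p\in(0,1)$ and $k\ge1$. Then
\[
\E|\Psi^H-\Psi_k^H|\le O_k\bigl(d^{2k}2^d(1-p/2)^{(k+1)d}\bigr)+3^{-d}.
\]
If $p>2-2^{k/(k+1)}$, then parts (a) and (b) of Theorem \ref{thm:main} hold with $\Psi_k^H$ and $\E\Psi_k^H$ in place of $\Psi^H$ and $\mu$, and with $\varepsilon\to0$ in probability.
\end{theorem}

Every fixed $p$ is covered by some $k$. We also confirm the expected optimality of the threshold for \eqref{eq:old}, and identify it.

\begin{theorem}\label{thm:sharp}
Fix $p\in(0,1)$ and let $p_*=(5-\sqrt{13})/3=0.4648\ldots$. In probability, $\widehat\Psi^H-\Psi^H\to0$ if $p>p_*$, and $\widehat\Psi^H-\Psi^H\to+\infty$ if $p\le p_*$. Hence the approximation of \cite{BGW2} holds if and only if $p>p_*$.
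\end{theorem}

\subsection{Future directions}
Our value of $c_0$ is very large, and we do not locate the average degree at which the choice of a side first appears. We treat only fugacity one. We also do not extend the sampling algorithm of \cite{BGW2}, although Proposition \ref{prop:phases} reduces sampling to a model with small polymers.

\section{Idea and proof of main result}\label{sec:idea}

Throughout, $c_0$ is sufficiently large, $d$ is sufficiently large, and
\[
c=pd\ge c_0,\qquad \kappa=\lfloor c^{1/20}\rfloor,\qquad \ell=\lfloor d/8\rfloor .
\]
Thus $\kappa$ is large, $\kappa^{20}\le c\le(2\kappa)^{20}$, and $\kappa\le d^{1/20}$. Constants in $O(\cdot)$ are absolute unless stated otherwise. The side opposite to $H$ is $\oH$.

Distances, the neighborhood $N(X)$, the degree $\deg_X(v)=|N(v)\cap X|$, the edge counts $e(X)$ and $e(X,Y)$, and the edge boundary $\partial X$ all refer to $Q_d$. Two distinct vertices have at most two common neighbors. A ball of radius at most $60/p$ has at most
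\begin{equation}\label{eq:ball}
(ec/60)^{60d/c}\le2^{d/(2\kappa)}
\end{equation}
vertices. We use Harper's inequality \cite{Har}, $e(X)\le\frac12|X|\log_2|X|$, which implies $|\partial X|\ge|X|$ when $|X|\le n$. For the Harris, Efron--Stein and bounded differences inequalities see \cite{BLM}.

\subsection{Polymer models}
A nonempty subset of $H$ is \emph{linked} if it is connected under the relation of having a common neighbor \emph{in $G$}. The weight $\ph_S$ factorizes over the linked components of $S$, which are our polymers. Call $S$ \emph{admissible} if all its linked components have at most $\ell$ vertices. For $U\subseteq H$ put
\[
\cZ_U=\sum_{S\subseteq U\text{ admissible}}\ph_S,
\]
and let $\nu_U$ be the probability measure on admissible subsets of $U$ proportional to $\ph_S$. Both depend only on the edges meeting $U$. Deleting vertices from $S$ preserves admissibility and does not decrease $\ph_S$. Hence, for $v\notin U$ and any $A$,
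\begin{equation}\label{eq:basic}
\cZ_U\le\cZ_{U\cup\{v\}}\le2\cZ_U,\qquad
\nu_U(A\text{ is a union of components of }S)\le\ph_A .
\end{equation}

\subsection{Main step: excluding interfaces}

\begin{proposition}\label{prop:phases}
Whp, for all but a $4^{-d}$ fraction of the independent sets $I$ of $G$, exactly one of $I\cap\Ev$ and $I\cap\Od$ is admissible. In particular,
\[
\bigl|2^n(\cZ_\Ev+\cZ_\Od)-i(G)\bigr|\le4^{-d}\,i(G).
\]
\end{proposition}

The analogous step in \cite{BGW2} is deduced from the annealed estimates of \cite{KS}. That route meets two obstacles. The known container lemmas stop near $p=d^{-1/2}$. Moreover, for bounded $c$, passing to expectations loses a constant per vertex, while an interface between two half-cubes costs only about $c/d$ per vertex.

For the first obstacle we assign to each $I$ a container $F$ with a very short description. Its distance from being a side is measured by
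\[
\iota(F)=\frac{e(F)+e(V\setminus F)}d .
\]
The descriptions use sparse random samples, as in \cite{Sap}. A related interface energy and a related sparse exposure appear in \cite{HP}.

For the second obstacle we reflect the disorder inside a region which approximates the wrong phase. This adapts the idea of Ding and Zhuang \cite{DZ} from the random field Ising model, with the spin flip replaced by a shift as in \cite{GK}. Defects away from the interface are then compared with defects of the same law, and expectations are taken only near the interface.

\subsection{Locality and distributional limits}

\begin{proposition}\label{prop:local}
$\E|\Psi^H-\log\cZ_H|\le3^{-d}$.
\end{proposition}

Let $\Phi^H=\sum_{v\in H}\log(1+\ph_v)$. The next statement shows that the clusters affect the centering but not the fluctuations.

\begin{proposition}\label{prop:var}
If $c\to\infty$, then $\Var(\log\cZ_H-\Phi^H)=o(\sigma^2)$ and $\E\log\cZ_H=(\frac12+o(1))(2-p)^d$.
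\end{proposition}

\begin{proposition}\label{prop:clt}
If $dp(1-p)\to\infty$, then $\sigma^{-1}(\Phi^\Ev-\E\Phi^\Ev,\Phi^\Od-\E\Phi^\Od)$ converges in law to a pair of independent standard Gaussians.
\end{proposition}

\subsection{Proof of first main theorem}
By Proposition \ref{prop:local} and Markov's inequality, whp $|\Psi^H-\log\cZ_H|\le2^{-d}/4$ for both sides. With Proposition \ref{prop:phases} this gives (a). Since $\sigma^2\ge2^{-d-1}$, we have $3^{-d}=o(\sigma)$. Propositions \ref{prop:local} and \ref{prop:var} therefore give the asymptotics of $\mu$, and show that $\Psi^H-\mu=\Phi^H-\E\Phi^H+o(\sigma)$ in probability. Proposition \ref{prop:clt} now gives (b). Part (c) is proved in Section \ref{sec:sparse}. \qed

\subsection{Organization of the article}
Section \ref{sec:weights} estimates polymer weights and Section \ref{sec:containers} constructs the containers. Sections \ref{sec:decomp} and \ref{sec:local} prove Propositions \ref{prop:phases} and \ref{prop:local}. Section \ref{sec:limits} contains the limit theorems, and Section \ref{sec:fixed} proves Theorems \ref{thm:finite} and \ref{thm:sharp}. Appendix \ref{app} collects moment calculations.

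\section{Bounding the weight of polymers}\label{sec:weights}

Let $F\subseteq V$ and $A\subseteq V\setminus F$. Write $\Gamma_F(A)=\Gamma(A)\cap F$. We say that $A$ is \emph{$F$-linked} if it is connected under the relation of having a common $G$-neighbor in $F$, and that $A$ \emph{touches} $x$ if $x\in A\cup\Gamma_F(A)$. For subsets of $H$ the default is $F=\oH$.

We will often use the following observation. Suppose that $y_A\ge0$ depends only on the edges between $A$ and $F$. Disjoint sets give independent variables, so
\begin{equation}\label{eq:families}
\E\sum_{\mathcal A}\prod_{A\in\mathcal A}y_A\le\exp\Bigl(\sum_A\E y_A\Bigr),
\end{equation}
where $\mathcal A$ ranges over families of disjoint nonempty subsets of $V\setminus F$.

\begin{definition}
Put $b_F(A)=\sum_{u\in F}\min\{1,\kappa^3\deg_A(u)/d\}$. A set $S\subseteq V\setminus F$ \emph{expands into} $F$ if $b_F(A)\ge\kappa|A|$ for all $A\subseteq S$.
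\end{definition}

\begin{lemma}\label{lem:small}
Every subset of $H$ of size at most $2^{d/(2\kappa)}$ expands into $\oH$.
\end{lemma}
\begin{proof}
Let $A$ be such a set and let $W=\{u:\deg_A(u)>d/\kappa^3\}$. If $|W|\ge\kappa|A|$, then $b_{\oH}(A)\ge\kappa|A|$. Otherwise Harper's inequality gives
\[
e(A,W)\le\tfrac12(\kappa+1)|A|\log_2\bigl((\kappa+1)|A|\bigr)\le d|A|/2 .
\]
The remaining edges at $A$ contribute at least $\kappa^3|A|/2$ to $b_{\oH}(A)$.
\end{proof}

\begin{lemma}\label{lem:trees}
Fix $F\subseteq V$, $x\in V$ and $j\ge1$.
\begin{enumerate}
\item[(i)] The sum of $(2/3)^{|\Gamma_F(A)|}$ over $F$-linked sets $A$ of size $j$ which touch $x$ and satisfy $b_F(A)\ge\kappa j/2$ has expectation at most $e^{-\kappa j/20}$.
\item[(ii)] If $j\le d/4$, the sum of $\ph_A$ over linked sets $A\subseteq H$ of size $j$ which touch $x$ has expectation at most $e^{-cj/5}$.
\end{enumerate}
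\end{lemma}
\begin{proof}
If $A$ is $F$-linked, has size $j$ and touches $x$, then $G$ contains a tree through $x$ with at most $2j$ vertices, whose vertices outside $F$ are exactly those of $A$. The graph $Q_d$ has at most $(ed)^{t-1}$ subtrees with $t$ vertices through $x$, and each lies in $G$ with probability $p^{t-1}$. For $\zeta\in(0,1)$ the variable $\zeta^{|\Gamma_F(A)|}$ is decreasing in $G$. By Harris' inequality, each of the two expectations is therefore at most $(ec)^{2j}\max_A\E\zeta^{|\Gamma_F(A)|}$. Here $\zeta=2/3$ in (i) and $\zeta=1/2$ in (ii), and the maximum is over the $j$-sets satisfying the deterministic conditions.

In (i), since $p\ge\kappa^3/d$,
\[
\E(2/3)^{|\Gamma_F(A)|}=\prod_{u\in F}\Bigl(1-\frac{1-(1-p)^{\deg_A(u)}}3\Bigr)\le e^{-b_F(A)/5}\le e^{-\kappa j/10}.
\]
In (ii), at least $dj-2j^2\ge dj/2$ vertices have exactly one neighbor in $A$. Hence $\E\ph_A\le(1-p/2)^{dj/2}\le e^{-cj/4}$. Finally, $(ec)^2\le e^{\kappa/20}\le e^{c/20}$.
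\end{proof}

Let $\Theta^H$ be the sum of $\ph_A$ over linked $A\subseteq H$ with $|A|>\ell$ and $b_{\oH}(A)\ge\kappa|A|/2$. By part (i),
\begin{equation}\label{eq:theta}
\E\Theta^H\le2^d\sum_{j>\ell}e^{-\kappa j/20}\le16^{-d}.
\end{equation}

\begin{lemma}\label{lem:mgf}
Let $D,U\subseteq H$ be disjoint deterministic sets, and let $X(S)=|N(U)\cap\Gamma(S)|$. If $t>0$ and $(1+t)^{2|U|}\le e^{c/40}$, then
\[
\E\,\E_{\nu_D}(1+t)^{X(S)}\le\exp\bigl(td|U|e^{-c/6}\bigr).
\]
\end{lemma}
\begin{proof}
The function $X$ is additive over the components $A$ of $S$, and $X(A)\le2|U||A|$. Thus $(1+t)^{X(S)}=\prod_A(1+z_A)$, where $z_A=(1+t)^{X(A)}-1\le tX(A)e^{c|A|/40}$. Expand the product and apply \eqref{eq:basic} and \eqref{eq:families}. By Lemma \ref{lem:trees}(ii), applied at each $x\in N(U)$, the resulting exponent is at most $td|U|\sum_{j\ge1}e^{cj/40-cj/5}\le td|U|e^{-c/6}$.
\end{proof}

\section{Containers}\label{sec:containers}

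Let $\|X\|$ denote the Kolmogorov complexity of $X\subseteq V$ (see \cite{LV}), that is, the length of the shortest binary program printing $X$ on a fixed universal machine. It serves only as bookkeeping, and we use two facts.
\begin{itemize}
\item Fewer than $2^{y+1}$ sets satisfy $\|X\|\le y$.
\item Suppose that a fixed procedure computes $X$ from boundedly many sets $X_i$ and $y$ further bits. Then $\|X\|\le\sum_i\|X_i\|+y+O(d)$.
\end{itemize}
The term $O(d)$ pays for the lengths of the pieces, which are always $2^{O(d)}$, and for integer parameters such as $d$ and $\kappa$. Listing a vertex takes $d$ bits.

\begin{definition}
A set $F\subseteq V$ is a \emph{container} if $\deg_F(v)\le d/40$ for every $v\in F$, and $\|F\|\le\iota(F)/1000+d^2$.
\end{definition}

\begin{proposition}\label{prop:container}
Whp, for every independent set $I$ of $G$ there is a container $F$ such that $I\setminus F$ expands into $F$.
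\end{proposition}

\subsection{Descriptions by sampling}
Put $s=\lceil\log^2d\rceil$.

\begin{lemma}\label{lem:sample}
Let $X\subseteq V$, $h\in\{1,2,6\}$ and $t\ge\sqrt d$. Let $x(v)$ be the number of points of $X$ at distance exactly $h$ from $v$. There is a set $Y$ with
\[
\{x\ge t\}\subseteq Y\subseteq\{x\ge t/4\}
\]
which can be computed from a set $T\subseteq X$ of size at most $6s|X|/t$ and $|X|d^{-5}+O(d)$ further bits.
\end{lemma}
\begin{proof}
Place each point of $X$ in $T$ independently with probability $2s/t$. Let $Y_0$ be the set of vertices having at least $s$ points of $T$ at distance $h$. Only the at most $d^6|X|$ vertices with $x(v)\ge1$ can violate the required inclusions, and by Chernoff's bound each does so with probability at most $e^{-s/6}$. By Markov's inequality, some outcome has $|T|\le6s|X|/t$ and at most $|X|d^{-6}$ violations. List the violations and correct them.
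\end{proof}

Suppose that every point of $X$ has at least $t\ge\sqrt d$ points of $X$ at distance two. Taking $h=2$ and listing $T$, we obtain a set $B$ with
\begin{equation}\label{eq:dense}
X\subseteq B,\qquad|B|\le2d^2|X|/t,\qquad\|B\|\le7sd|X|/t+O(d).
\end{equation}

\begin{lemma}\label{lem:sparse}
Whp, every independent set $X$ of $G$ satisfies $e(X)\le\kappa^{-5}d|X|$.
\end{lemma}
\begin{proof}
A counterexample contains a nonempty set $X$ which induces minimum degree greater than $\delta=d/\kappa^5\ge d^{3/4}$ in $Q_d$. Let $m=|X|$. Every point of $X$ has at least $t=\delta^2/4$ points of $X$ at distance two, so $m\ge d^{3/2}/4$. By \eqref{eq:dense}, $X$ lies in a set $B$ with $|B|\le8\kappa^{10}m$ and $\|B\|\le m$. There are thus at most $2^{m+1+8\kappa^{10}m}$ such sets $X$ of size $m$. Each is independent in $G$ with probability at most $e^{-p\delta m/2}\le e^{-\kappa^{15}m/2}$. Summing over $m$ finishes the proof.
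\end{proof}

The next lemma replaces any $F$ by a nearby set which has a much shorter description and is a side shifted on a region $R$.

\begin{lemma}\label{lem:smooth}
Let $F\subseteq V$ and $\iota=\iota(F)$. There are a side $H$, a map $\tau$ flipping one coordinate, and a set $R=\tau R$ such that, with $M=\oH\sd R$,
\begin{gather*}
|F\sd\oH|\le d\iota,\qquad|F\sd M|\le122\iota,\\
|R|\le2d\iota,\qquad|\partial R|\le123d\iota,\qquad\|R\|\le\iota d^{-3}+O(d).
\end{gather*}
\end{lemma}
\begin{proof}
Choose $H$ so that $X=F\sd\oH$ has at most $n$ elements. The set $\partial X$ consists of the edges inside $F$ and the edges inside $V\setminus F$. Hence $|X|\le|\partial X|=d\iota$.

Let $f(v)$ be the fraction of the vertices at distance $6$ from $v$ which lie in $X$. Flipping six distinct random coordinates one at a time gives
\[
\sum_v|f(v)-\one_X(v)|\le6\cdot2|\partial X|/d=12\iota .
\]
Lemma \ref{lem:sample} with $h=6$ and $t=\frac45\binom d6$ gives a set $Y$ with $\{f\ge\frac45\}\subseteq Y\subseteq\{f\ge\frac15\}$ and $\|Y\|\le\iota d^{-3}+O(d)$. It follows that $|Y\sd X|\le60\iota$.

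Some direction carries at most $\iota$ edges of $\partial X$. Let $\tau$ flip that coordinate, so that $|X\sd\tau X|\le2\iota$, and take $R=Y\cup\tau Y$. Then $|F\sd M|=|X\sd R|\le122\iota$. The bounds on $|R|$ and $|\partial R|$ follow from those for $X$.
\end{proof}

\subsection{The minimization}

\begin{proof}[Proof of Proposition \ref{prop:container}]
Work on the event of Lemma \ref{lem:sparse} and fix $I$. Put $\eta=1/(640\kappa)$ and
\[
J(F)=|I\setminus F|+K(F),\qquad K(F)=\frac{80\,e(F)}d-\frac{|F|}{8\kappa}.
\]
Call $F$ \emph{stable} if $\deg_F(v)\le d/40$ for $v\in F$ and $\deg_F(v)\ge\eta d$ for $v\notin F$.

Removing a vertex with $\deg_F(v)>d/40$ lowers $K$ by more than $1$. Adding a vertex with $\deg_F(v)<\eta d$ also lowers $K$. Neither operation increases $J$. By repeatedly correcting the first offending vertex, we can therefore make any set stable. This procedure does not refer to $I$, so it raises the complexity by only $O(d)$.

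Let $F$ minimize $J(F)+\kappa\|F\|$ among stable sets. By the last paragraph,
\begin{equation}\label{eq:opt}
J(F)+\kappa\|F\|\le J(F')+\kappa\|F'\|+O(\kappa d)\qquad\text{for all }F'\subseteq V .
\end{equation}

\emph{Step 1: $F$ is a container.} Changing one vertex changes $J$ by at most $82$. Taking $F'=M$ from Lemma \ref{lem:smooth} in \eqref{eq:opt} gives
\[
\|F\|\le82\cdot122\,\iota(F)/\kappa+\iota(F)d^{-3}+O(d)\le\iota(F)/1000+d^2 .
\]

\emph{Step 2: a failure of expansion gives a dense set.} Suppose that $I\setminus F$ does not expand into $F$, and let $L\subseteq I\setminus F$ be minimal with $b_F(L)<\kappa|L|$. Since $b_F$ is additive over the two sides, $L$ lies in one side. Put
\[
W=\{u\in F:\deg_L(u)>d/\kappa^3\}.
\]
For $v\in L$, minimality gives $b_F(L)-b_F(L\setminus\{v\})<\kappa$. Each neighbor of $v$ in $F\setminus W$ contributes exactly $\kappa^3/d$ to this difference. Therefore
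\begin{equation}\label{eq:few}
\deg_{F\setminus W}(v)<d/\kappa^2\le\eta d/2\qquad(v\in L).
\end{equation}
By stability, $\deg_W(v)\ge\eta d/2$. So the number of points of $L$ at distance two from $v$ is at least
\[
\frac12\cdot\frac{\eta d}2\Bigl(\frac d{\kappa^3}-1\Bigr)\ge\frac{d^2}{\kappa^5}\ge d^{7/4}.
\]
In particular $|L|\ge d^{7/4}$. By \eqref{eq:dense}, $L$ lies in a set $B$ with $|B|\le2d^{1/4}|L|$ and $\|B\|\le7s|L|d^{-3/4}+O(d)$.

\emph{Step 3: improving $F$.} Apply Lemma \ref{lem:sample} to $L$ with $h=1$ and $t=d/\kappa^3$, and let $W'=Y\cap F$. Then
\[
W\subseteq W'\subseteq\{u\in F:\deg_L(u)\ge d/(4\kappa^3)\},
\]
so $|W'|\le4b_F(L)\le4\kappa|L|$. Lemma \ref{lem:sparse}, applied to $L\cup(I\cap W')$, gives
\[
|I\cap W'|\,\frac d{4\kappa^3}\le\kappa^{-5}d\cdot5\kappa|L|,\qquad\text{that is,}\qquad|I\cap W'|\le\frac{20|L|}\kappa .
\]
Form $F'$ from $F\setminus W'$ by adding every vertex $v$ on the side of $L$ with $\deg_{F\setminus W'}(v)<\eta d$. The added vertices are pairwise nonadjacent, so adding them does not increase $K$. They include $L$, by \eqref{eq:few}. Hence
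\[
J(F')-J(F)\le|I\cap W'|+\frac{|W'|}{8\kappa}-|L|\le-\frac{|L|}3 .
\]
The sample $T$ is a subset of $B$ of size at most $q=6s\kappa^3|L|/d$. There are at most $(e|B|/q)^q\le d^{2q}$ such subsets. Consequently $\|F'\|\le\|F\|+|L|d^{-1/2}+O(d)$. Since $\kappa\le d^{1/20}$ and $|L|\ge d^{7/4}$, this contradicts \eqref{eq:opt}.
\end{proof}

\section{Polymer decomposition}\label{sec:decomp}

For a container $F$, let $i_F$ be the number of independent sets $I$ of $G$ such that $I\setminus F$ expands into $F$.

\begin{proposition}\label{prop:interface}
Whp, every container $F$ with $\iota(F)\ge d^5$ satisfies $i_F\le e^{-\iota(F)/3}\,i(G)$.
\end{proposition}

To prove this, fix such a container, write $\iota=\iota(F)$, and fix $H,\tau,R,M$ as in Lemma \ref{lem:smooth}. These choices do not depend on $G$.

\subsection{Reflecting the disorder}
Let $\tau_R$ be the involution of $V$ which equals $\tau$ on $R$ and the identity elsewhere. It maps $M$ onto $\oH$ and permutes the edges of $Q_d$ outside $\partial R$. Each edge of $\partial R$ has either both ends or neither end in $M$.

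Let $\widetilde G$ be an independent copy of $G$; the same copy is used for all $F$. Define a graph $G'$ as follows. For an edge $e\notin\partial R$, put $\tau_Re\in G'$ if and only if $e\in G$. On $\partial R$, let $G'$ agree with $\widetilde G$. Write $\cZ'_H$ for $\cZ_H$ computed in $G'$.

The graphs $G$ and $G'$ agree on the edges not meeting $R$, and have the same conditional law given those edges. By \eqref{eq:basic}, changing one edge changes $\log\cZ_H$ by at most $\log2$. Apply the bounded differences inequality to each of the two graphs, using the at most $2d^2\iota$ edges meeting $R$. This gives
\begin{equation}\label{eq:reflect}
\P\bigl(\cZ'_H>e^{\iota/10}\cZ_H\bigr)\le4\exp\bigl(-\iota/(200d^2)\bigr).
\end{equation}
For given $\iota$, this event depends on $F$ only through $(H,\tau,R)$.

\subsection{Separating the bulk from the interface}
\emph{Mark} the following vertices:
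\begin{itemize}
\item the vertices of $F\sd M$;
\item the endpoints of edges of $G$ lying inside $F$ or inside $V\setminus F$;
\item the images under $\tau_R$ of the endpoints of edges of $\widetilde G$ in $\partial R$.
\end{itemize}
The set $\mathcal M$ of marked vertices is independent of the edges of $G$ between $F$ and $V\setminus F$.

Call an $F$-linked set \emph{plain} if it has at most $\ell$ vertices and touches no marked vertex. Define
\[
\Upsilon=\sum_{\mathcal A}\prod_{A\in\mathcal A}(2/3)^{|\Gamma_F(A)|},
\]
where $\mathcal A$ ranges over families of disjoint $F$-linked sets which are not plain and satisfy $b_F(A)\ge\kappa|A|$. Let $m$ be the size of a maximum matching of $G[F]$.

\begin{lemma}\label{lem:split}
$i_F\le2^{|F|}(3/4)^m\,\cZ'_H\,\Upsilon$.
\end{lemma}
\begin{proof}
Let $I$ be counted by $i_F$. Write $I\setminus F=S_1\cup S_2$, where $S_1$ is the union of the plain $F$-linked components. The sets $\Gamma_F(S_1)$ and $\Gamma_F(S_2)$ are disjoint, and $I\cap F$ avoids both.

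Fix a maximum matching of $G[F]$. Its vertices are marked, so none lies in $\Gamma_F(S_1)$. At least $m-|\Gamma_F(S_2)|$ of its edges therefore avoid both sets, and each such edge allows only three of the four states of its ends. Given $S_1$ and $S_2$, the number of choices of $I\cap F$ is thus at most
\[
2^{|F|}(3/4)^m\cdot2^{-|\Gamma_F(S_1)|}\cdot(2/3)^{|\Gamma_F(S_2)|}.
\]
The last factor, summed over $S_2$, is at most $\Upsilon$.

Now let $v\in S_1$. Since $v$ is unmarked, we have $v\notin M$, and all $G$-neighbors of $v$ lie in $F$. These neighbors are unmarked, so they lie in $M$. Hence $\tau_Rv\in H$, and no edge of $G$ at $v$ belongs to $\partial R$. By the third marking rule, no edge of $G'$ at $\tau_Rv$ belongs to $\partial R$. It follows that the neighborhood of $\tau_Rv$ in $G'$ is exactly $\tau_R\Gamma_F(v)$.

Thus $\tau_RS_1\subseteq H$ is admissible in $G'$ and has weight $2^{-|\Gamma_F(S_1)|}$ there. The sum of these weights over $S_1$ is at most $\cZ'_H$.
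\end{proof}

\begin{lemma}\label{lem:near}
$\E\Upsilon\le e^{\iota/50}$ and $\E(3/4)^m\le e^{-2e(F)/d}$.
\end{lemma}
\begin{proof}
Put $\delta=2e^{-\kappa/20}$. A set which is not plain either touches a marked vertex or has more than $\ell$ vertices. So \eqref{eq:families} and Lemma \ref{lem:trees}(i) give $\E[\Upsilon\mid\mathcal M]\le\exp(\delta|\mathcal M|+1)$. The variable $|\mathcal M|$ is stochastically dominated by $122\iota+2\operatorname{Bin}(124d\iota,p)$. Therefore
\[
\E\Upsilon\le\exp\bigl(1+122\delta\iota+124c\iota(e^{2\delta}-1)\bigr)\le e^{\iota/50},
\]
where we used $c\le(2\kappa)^{20}$.

For the second bound we show, by induction on $j$, that percolation on any graph with $j$ edges and maximum degree at most $d/40$ satisfies $\E(3/4)^m\le e^{-2j/d}$. Reveal one edge. If it is absent, delete it. If it is present, put it in the matching and delete the at most $d/20$ edges which meet its ends. The induction closes because
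\[
(1-p)e^{2/d}+\tfrac34pe^{1/10}\le1+3/d-p/6\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interface}]
By Lemma \ref{lem:near} and Markov's inequality, with probability at least $1-2e^{-\iota/20}$ we have
\begin{equation}\label{eq:good}
\Upsilon\le e^{\iota/10}\qquad\text{and}\qquad(3/4)^m\le e^{\iota/10-2e(F)/d}.
\end{equation}
Each value $\iota\ge d^5$ is taken by at most $e^{\iota/100}$ containers, and these give at most $2^{\iota d^{-3}+O(d)}$ triples $(H,\tau,R)$. Take a union bound over containers for \eqref{eq:good} and over triples for \eqref{eq:reflect}, and sum over the integer $d\iota$. We find that whp \eqref{eq:good} and $\cZ'_H\le e^{\iota/10}\cZ_H$ hold for all these containers simultaneously.

Since $Q_d$ is regular, $|F|=n+(e(F)-e(V\setminus F))/d$. Hence $2^{|F|}e^{-2e(F)/d}\le2^{n-\iota}$. Lemma \ref{lem:split} now gives
\[
i_F\le2^{-\iota}e^{3\iota/10}\,2^n\cZ_H\le e^{-\iota/3}\,i(G).\qedhere
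\]
\end{proof}

\subsection{Exactly one side is admissible}

\begin{proof}[Proof of Proposition \ref{prop:phases}]
Use Proposition \ref{prop:container} to assign a container to each independent set. By Proposition \ref{prop:interface}, whp the fraction of independent sets whose container has $\iota\ge d^5$ is at most $\sum_\iota e^{\iota/100-\iota/3}\le e^{-d^4}$.

Suppose that $I$ has a container $F$ with $\iota(F)<d^5$. By Lemma \ref{lem:smooth}, $|F\cap H|<d^6$ for some side $H$. Then $I\cap H\cap F$ expands into $\oH$ by Lemma \ref{lem:small}. So does $(I\cap H)\setminus F$, because all its neighbors lie in $\oH$. Since $b_{\oH}$ is increasing, every $A\subseteq I\cap H$ satisfies $b_{\oH}(A)\ge\kappa|A|/2$.

If $I\cap H$ is not admissible, it therefore has a component which appears in the sum $\Theta^H$. Deleting a component shows that a given $A$ is a component of $I\cap H$ for at most a $\ph_A$ fraction of all independent sets. So these sets $I$ form a fraction at most $\Theta^\Ev+\Theta^\Od$, which by \eqref{eq:theta} is at most $8^{-d}$ whp.

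It remains to count the sets with two admissible sides. By \eqref{eq:families} and Lemma \ref{lem:trees}(ii),
\[
\E\sum_{S\subseteq H\text{ admissible}}e^{|S|}\ph_S\le\exp\Bigl(n\sum_{j\ge1}e^{j-cj/5}\Bigr)\le e^{n/100}.
\]
Hence whp at most $2\cdot2^ne^{-n/20}$ independent sets have an admissible side of size at least $n/10$. At most $2^{0.94n}$ subsets of $V$ have both sides smaller than $n/10$. Since $i(G)\ge2^n$, the first assertion follows. The second follows because $2^n\cZ_H$ counts the independent sets with $I\cap H$ admissible.
\end{proof}

\section{Locality of the exponents}\label{sec:local}

The proof uses the exchange of two independent samples on a disagreement cluster, due to van den Berg \cite{vdB}.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $D_v$ be the set of predecessors of $v$ in $H$. Then
\begin{equation}\label{eq:telescope}
\log\cZ_H=\sum_{v\in H}\log\frac{\cZ_{D_v\cup\{v\}}}{\cZ_{D_v}} .
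\end{equation}
Fix $v$ and put $D=D_v\cup\{v\}$ and $B=B_v\cup\{v\}$. The term of $v$ equals $-\log(1-\nu_D(v\in S))$, and the probability here is at most $1/2$ by \eqref{eq:basic}. Replacing $D_v$ by $B_v$ therefore changes the term by at most $2|\nu_D(v\in S)-\nu_B(v\in S)|$.

Let $S\sim\nu_D$ and $S'\sim\nu_B$ be independent. When $v\in S\cup S'$, let $C$ be the linked component of $v$ in $S\cup S'$. On the event $C\subseteq B$, exchanging $S\cap C$ with $S'\cap C$ is a measure-preserving involution which interchanges $\{v\in S\}$ and $\{v\in S'\}$. So the difference of the two probabilities is at most the probability that $C$ exists and $C\not\subseteq B$. In that case $|C|>r$.

Start from a component of $S$ or $S'$ containing $v$. Add components of $S$ and $S'$ one at a time, keeping the union linked, until its size exceeds $r$. This produces a linked set $A\cup A'\ni v$ of size $j\in(r,r+\ell]$, where $A$ is a union of components of $S$ and $A'$ is a union of components of $S'$. Note that $r+\ell\le d/4$.

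By \eqref{eq:basic}, a given pair $(A,A')$ occurs with probability at most $\ph_A\ph_{A'}\le\ph_{A\cup A'}$. Each union comes from at most $3^j$ pairs. Lemma \ref{lem:trees}(ii) gives
\[
\E|\nu_D(v\in S)-\nu_B(v\in S)|\le\sum_{j>r}3^je^{-cj/5}\le2e^{-cr/6}\le2e^{-2d}.
\]

Finally, \eqref{eq:ball} and Lemma \ref{lem:small} show that every $U\subseteq B$ expands into $\oH$. Separating the components of size greater than $\ell$ gives $\cZ_U\le Z_U\le\cZ_Ue^{\Theta^H}$. So replacing $\cZ$ by $Z$ changes the term by at most $\Theta^H$. Altogether,
\[
\E|\Psi^H-\log\cZ_H|\le n\bigl(4e^{-2d}+16^{-d}\bigr)\le3^{-d}.\qedhere
\]
\end{proof}

\section{Distributional limits}\label{sec:limits}

Write $m_q=\E\ph_v^q=(1-p+2^{-q}p)^d$, so that $\sigma^2=nm_2$.

\subsection{Clusters do not affect the fluctuations}

\begin{proof}[Proof of Proposition \ref{prop:var}]
For a deterministic set $D\subseteq H$ and $v\in H\setminus D$, put
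\[
a=\frac{\cZ_{D\cup\{v\}}}{\cZ_D}-1=\E_{\nu_D}\Bigl[2^{-|\Gamma(v)\setminus\Gamma(S)|}\,\one\{S\cup\{v\}\text{ admissible}\}\Bigr].
\]
If $\Gamma(v)\cap\Gamma(S)=\varnothing$, the integrand equals $\ph_v$. In all cases, both it and $\ph_v$ lie in $[0,2^{-|\Gamma(v)\setminus\Gamma(S)|}]$. Let $q\in\{1,2\}$ and $X=|N(v)\cap\Gamma(S)|$. Apply Jensen's inequality, and then average over the edges at $v$, on which $\nu_D$ does not depend. This gives
\[
\E|a-\ph_v|^q\le\E\,\E_{\nu_D}\Bigl[(1-p+2^{-q}p)^{d-X}\bigl(1-(1-p)^X\bigr)\Bigr].
\]
The bracket is at most $m_q(1+3p)^X\,pX\le m_q((1+7p)^X-1)$. By Lemma \ref{lem:mgf},
\begin{equation}\label{eq:cavity}
\E|a-\ph_v|^q\le m_q\bigl(\exp(7ce^{-c/6})-1\bigr)=o(m_q),
\end{equation}
uniformly in $D$ and $v$.

Regard $f=\log\cZ_H-\Phi^H$ as a function of the independent edge sets at the vertices $v\in H$. Take $D=H\setminus\{v\}$. The variable $f_v=\log\cZ_D-\sum_{u\in D}\log(1+\ph_u)$ does not depend on the edges at $v$, and $|f-f_v|\le|a-\ph_v|$. The Efron--Stein inequality and \eqref{eq:cavity} give
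\[
\Var f\le\sum_{v\in H}\E(f-f_v)^2=o(nm_2).
\]
Next, \eqref{eq:telescope} and \eqref{eq:cavity} with $q=1$ give $\E\log\cZ_H=\E\Phi^H+o(nm_1)$. Since $m_2/m_1\le e^{-c/4}$, this equals $(1+o(1))nm_1$, and $nm_1=\frac12(2-p)^d$.
\end{proof}

\subsection{The joint central limit theorem}
As in \cite{BGW1,BGW2}, we use Stein's method in the form of \cite[Theorem 3.6]{Ross}. Let $X_i$ be finitely many centered variables, each independent of the family of variables outside a set of at most $\Delta$ indices, and let $\varsigma^2=\Var\sum_iX_i$. Then the Wasserstein distance between $\varsigma^{-1}\sum_iX_i$ and $\mathcal N(0,1)$ is
\begin{equation}\label{eq:stein}
O\Bigl(\frac{\Delta^2}{\varsigma^3}\sum_i\E|X_i|^3+\frac{\Delta^{3/2}}{\varsigma^2}\Bigl(\sum_i\E X_i^4\Bigr)^{1/2}\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
Fix a unit vector $(\alpha_1,\alpha_2)$. The centered version of $\alpha_1\Phi^\Ev+\alpha_2\Phi^\Od$ is a sum of $2n$ variables $X_v$ with $\Delta=d+1$ and $\E|X_v|^q\le2^qm_q$. By Lemma \ref{lem:moments}, its variance is $(1+o(1))\sigma^2$ and the bound \eqref{eq:stein} tends to zero. The Cram\'er--Wold theorem completes the proof.
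\end{proof}

\subsection{Bounded average degree}\label{sec:sparse}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $f=\log\cZ_\Ev$ and $g=\log\cZ_\Od$. Both $\Psi^H$ and $\log\cZ_H$ lie in $[0,n]$, so Proposition \ref{prop:local} gives $\E(\Psi^H-\log\cZ_H)^2\le n3^{-d}\to0$. By \eqref{eq:basic} and the Efron--Stein inequality, $\Var f=\Var g\le n$.

Reveal the edges in a fixed order, and let $\mathcal F_e$ be the information available before $e$. Let $\nabla_ef$ be the value of $f$ with $e$ absent minus its value with $e$ present. Orthogonality of martingale increments gives
\[
\Cov(f,g)=p(1-p)\sum_e\E\bigl[\E(\nabla_ef\mid\mathcal F_e)\,\E(\nabla_eg\mid\mathcal F_e)\bigr].
\]
Both $f$ and $g$ are decreasing in $G$. If no other edge of $G$ meets $e$, then $\nabla_ef=\nabla_eg=\log(4/3)$, and this event has probability $(1-p)^{2d-2}$. By Jensen's inequality,
\[
\Cov(f,g)\ge nc\,(1-p)^{4d}\log^2(4/3).
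\]
For bounded $c$ this is of order $n$, which proves the assertions about the variance and the correlation.

Each summand in \eqref{eq:psi} is bounded and depends only on edges meeting a ball of radius $2r$. By \eqref{eq:ball}, we may apply \eqref{eq:stein} with $\Delta\le n^{1/10}$ to any fixed linear combination of $\Psi^\Ev$ and $\Psi^\Od$. If the variance of the combination is at least $n^{0.9}$, then \eqref{eq:stein} tends to zero. Otherwise the centered combination is negligible on the scale $\sqrt n$. The Cram\'er--Wold theorem again completes the proof.
\end{proof}

\section{The regime of fixed \texorpdfstring{$p$}{p}}\label{sec:fixed}

In this section $p\in(0,1)$ is fixed.

\subsection{Truncating the expansion}
The coefficients $\psi(U)$ come from M\"obius inversion, as in the treatment of the cluster expansion by Koteck\'y and Preiss \cite{KP}. We estimate the remainder directly, so no infinite series has to converge.

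\begin{proof}[Proof of Theorem \ref{thm:finite}]
Define $\psi'$ like $\psi$, with $\cZ$ in place of $Z$. Then $\log\cZ_H=\sum_{U\subseteq H}\psi'(U)$, and $\psi'(U)=\psi(U)$ for $|U|\le k$. Since $\log\cZ_U$ is additive over $2$-linked components, $\psi'$ vanishes on sets which are not $2$-linked.

Given a $2$-linked set with more than $k$ vertices, let $u_1$ be its first vertex. For $i\le k$, let $u_{i+1}$ be its first unused vertex at distance two from one of $u_1,\dots,u_i$. Call $U=\{u_1,\dots,u_{k+1}\}$ its \emph{seed}. The set $U$ determines this enumeration, and there are $O_k(nd^{2k})$ possible seeds.

Let $D=D(U)$ consist of the vertices $x\in H\setminus U$ which come after $u_1$, and which come after $u_{i+1}$ whenever $i\le k$ and $x$ is at distance two from one of $u_1,\dots,u_i$. A $2$-linked set has seed $U$ exactly when it lies between $U$ and $U\cup D$. Consequently
\[
\log\cZ_H-\Psi_k^H=\sum_{\text{seeds }U}\Lambda_U,\qquad
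\Lambda_U=\sum_{U\subseteq U'\subseteq U\cup D}\psi'(U')=\sum_{T\subseteq U}(-1)^{|U\setminus T|}\log\cZ_{D\cup T}.
\]

For $z\in[0,1]^U$ define
\[
P(z)=\sum_{T\subseteq U}\E_{\nu_D}\Bigl[2^{-|\Gamma(T)\setminus\Gamma(S)|}\,\one\{S\cup T\text{ admissible}\}\Bigr]\prod_{v\in T}z_v .
\]
Then $P\ge1$ and $P(\one_T)=\cZ_{D\cup T}/\cZ_D$. Hence $\Lambda_U=\int_{[0,1]^U}\partial_U\log P\,dz$, where $\partial_T=\prod_{v\in T}\partial/\partial z_v$. The integrand is a linear combination, with coefficients depending only on $k$, of the products $\prod_{T\in\pi}(\partial_TP/P)$ over partitions $\pi$ of $U$.

Put $X=|N(U)\cap\Gamma(S)|$. For $T\subseteq T'\subseteq U$ we have
\[
|\Gamma(T')\setminus\Gamma(S)|\ge\sum_{v\in T}|\Gamma(v)|-(k+1)^2-X .
\]
It follows that $0\le\partial_TP\le O_k(1)\,\E_{\nu_D}[2^X]\prod_{v\in T}\ph_v$. By Jensen's inequality,
\[
|\Lambda_U|\le O_k(1)\,\E_{\nu_D}\bigl[2^{(k+1)X}\bigr]\prod_{v\in U}\ph_v .
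\]
The variables $\ph_v$, $v\in U$, are independent of each other and of $\nu_D$. Since $c=pd$ grows linearly in $d$, Lemma \ref{lem:mgf} gives $\E|\Lambda_U|=O_k(m_1^{k+1})$. Summing over seeds and using Proposition \ref{prop:local} proves the stated bound.

The bound is $o(1)$ when $p>2-2^{k/(k+1)}$, and we claim that it is then also $o(\sigma)$. For $p\le2/3$ this holds because $\sigma^2\ge1/2$. For $p>2/3$ it follows from $4(1-p/2)^4<2-3p/2$, which holds at $p=2/3$ and $p=1$, and hence in between by convexity.
\end{proof}

\subsection{The threshold for the dimer formula}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Implied constants here may depend on $p$. For a dimer $\{u,v\}$ let $y=\ph_{\{u,v\}}-\ph_u\ph_v$, so that $0\le y\le3\ph_u\ph_v$. A direct computation gives
\[
\psi(\{u,v\})=\log(1+x),\qquad x=\frac y{(1+\ph_u)(1+\ph_v)} .
\]
We have $\frac14y(\ph_u+\ph_v)\le y-x\le y(\ph_u+\ph_v)$, and also $0\le x-\log(1+x)\le y^2/2\le y(\ph_u+\ph_v)$. Therefore
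\[
\tfrac14T\le\widehat\Psi^H-\Psi_2^H\le2T,\qquad T=\sum_{\{u,v\}}y\,(\ph_u+\ph_v).
\]
Moreover, $y=3\ph_u\ph_v$ when the four edges from $u,v$ to their common neighbors are all present. Thus
\[
\E T\asymp d^2nm_1m_2\asymp d^2\beta^d,\qquad\beta=2\Bigl(1-\frac p2\Bigr)\Bigl(1-\frac{3p}4\Bigr).
\]
The inequality $\beta<1$ reads $3p^2-10p+4<0$, that is, $p>p_*$. Since $m_1^2/m_2$ is exponentially small, Theorem \ref{thm:finite} gives $\E|\Psi^H-\Psi_2^H|=o(\E T)+3^{-d}$. This settles the case $p>p_*$.

If $p\le p_*$, then $\E T\to\infty$. Disjoint dimers give independent terms, so $\Var T=O(d^4nm_4m_2)$. Hence
\[
\frac{\Var T}{(\E T)^2}=O\Bigl(\frac{m_4}{m_1}\,\beta^{-d}\Bigr)\to0 .
\]
So $T/\E T\to1$ and $\widehat\Psi^H-\Psi^H\to+\infty$ in probability. The last assertion of the theorem follows from Theorem \ref{thm:main}(a).
\end{proof}

\appendix
\section{Moment calculations}\label{app}

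The following estimates are uniform versions of calculations in \cite{BGW2}.

\begin{lemma}\label{lem:moments}
If $w=dp(1-p)\to\infty$, then $\Var\Phi^H=(1+o(1))\sigma^2$ and $\Cov(\Phi^\Ev,\Phi^\Od)=o(\sigma^2)$. Moreover, $nm_3/\sigma^3$ and $nm_4/\sigma^4$ are exponentially small in $d$.
\end{lemma}
\begin{proof}
The formula for $m_q$ gives $m_1^2/m_2\le e^{-w/4}$ and $m_3/m_2\le e^{-c/8}$. Since $x^2-x^3\le\log^2(1+x)\le x^2$ on $[0,1]$,
\[
m_2-m_3-m_1^2\le\Var\log(1+\ph_v)\le m_2 .
\]
Summing over the independent terms proves the first claim.

Only adjacent pairs $u,v$ contribute to the covariance. Given the state of the edge $uv$, the variables $\ph_u$ and $\ph_v$ are independent. Changing that state changes the conditional mean of $\log(1+\ph_v)$ by at most $\frac12(1-p/2)^{d-1}\le m_1$. Hence
\[
0\le\Cov(\Phi^\Ev,\Phi^\Od)\le nd\,p(1-p)\,m_1^2\le\sigma^2we^{-w/4}.
\]

Finally,
\[
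\frac{nm_4}{\sigma^4}=2\Bigl(\frac{16-15p}{2(4-3p)^2}\Bigr)^d .
\]
The base is bounded away from $1$ on $[0,1]$, because $2(4-3p)^2-(16-15p)=18p^2-33p+16\ge7/8$. By the Cauchy--Schwarz inequality, $nm_3/\sigma^3\le(nm_4/\sigma^4)^{1/2}$.
\end{proof}

\end{document}
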